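# On the Gap Between Quantifier Number and Quantifier Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-structural games measure the number of quantifiers needed to separate two sets of structures, and Ehrenfeucht–Fraïssé games measure the quantifier rank. We show that the second measure controls the first. Over any vocabulary, with or without an ordering, two sets containing $M$ structures of size at most $n$ that are separated in rank $r$ are also separated with $O(r+\log n+\log M/\log\log M)$ quantifiers. Thus the Ehrenfeucht–Fraïssé game determines the length of every finite multi-structural game, up to a constant factor and an additive term logarithmic in the size of the instance. On $n$-bit strings, where the rank never exceeds $\log n+3$, we locate the gap more precisely. Every set of $n^k$ strings is definable with $\log n+k+O(1)$ quantifiers, and some such sets need $\log n+k-O(\log k)$. The lower bound is attained by languages in the second level of the polynomial hierarchy.

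## 1 Introduction

Immerman [13] proposed in 1981 to measure a property of $n$-element structures by the total number of quantifiers in a first-order (FO) sentence expressing it. He proved that on ordered structures $O(\log n)$ quantifiers suffice for every property in NL, so larger lower bounds would separate complexity classes. The more familiar measure, quantifier rank, cannot serve this purpose, because every property of $n$-bit strings has rank at most $\log n+3$. We call this bound the *rank ceiling*.

Quantifier number (QN) is captured by the multi-structural (MS) game [13, 9], as quantifier rank (QR) is captured by the Ehrenfeucht–Fraïssé (EF) game. In the MS game Duplicator may copy structures, and the basic question about the game is how much this helps her. Carmosino, Fagin, Immerman, Kolaitis, Lenchner and Sengupta [4] proved that, for separating short linear orders from long ones, it is worth at most one round. In other settings it is worth far more. Counting gives properties whose QN is non-elementary in their QR [6, 10], and Vinall-Smeeth [22] found an exponential gap for pairs of structures when the number of variables is restricted. We bound the gap for every finite instance of the unrestricted game.

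**Arbitrary Structures.** Our main result needs no ordering and no assumption on the vocabulary.

> **Theorem A.** Let $\mathcal A$ and $\mathcal B$ together contain at most $M\ge4$ structures, each with at most $n$ elements. If a sentence of quantifier rank $r$ separates $\mathcal A$ from $\mathcal B$, then so does a sentence with
> $$O\Big(r+\log n+\frac{\log M}{\log\log M}\Big)$$
> quantifiers. The implied constant is absolute.

The first term is necessary because rank bounds number from below. The last is necessary by the $n/\log n$ counting bound of [4], where $M=2^n$. The theorem has several consequences.

- Deciding the MS game is PSPACE-hard and in NEXPTIME [8], while the EF game is in PSPACE [19]. Theorem A approximates the length of the MS game in polynomial space.
- A lower bound of $\omega(\log n)$ on ordered structures, as Immerman's program requires, must use $n^{\omega(\log\log n)}$ structures.
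- The construction also bounds sentence length, the measure studied in [2, 12]. Two structures distinguished in rank $r$ are distinguished by a sentence of length polynomial in $r$ and $\log n$ (Proposition 7).
- If the rank-$r$ sentence has boundedly many variables, then $\mathcal B$ may consist of all structures that falsify it (Theorem 8). For example, every 3-connected planar graph is definable with $O(\log n)$ quantifiers.

Theorem A conflicts with one statement in the literature. The arXiv version of [10] states that an explicit sentence of rank $k$ needs $2^{\Omega(k^2)}$ quantifiers, using a game on $2^{O(k^2)}$ graphs of size $2^{O(k^2)}$. That bound cannot hold as stated. The sentence is a conjunction of $2^{O(k^2)}$ sentences with $k$ quantifiers each, and Lemma 2 below rewrites it with $O(k^2)$ quantifiers.

**Boolean Functions.** On strings, constant factors hide the most interesting question, which is whether QN rises above the rank ceiling for functions of moderate complexity. For sparse functions, [4] gives an upper bound of $(1+\varepsilon)\log n+O(1)$ and a lower bound of $\log n$. We determine what happens in between.

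> **Theorem B.** Fix an integer $k\ge3$ and let $n$ be sufficiently large. Every Boolean function on $n$ bits that accepts at most $n^k$ strings is definable with $\log n+k+O(1)$ quantifiers, where the constant is absolute. Some such functions need $\log n+k-2\log k-4$ quantifiers.

> **Theorem C.** For every $C$, there is a language in $\Sigma_2^{\mathrm P}\cap\Pi_2^{\mathrm P}$ whose $n$-bit slice needs at least $\log n+C$ quantifiers for all large $n$. There is also a language in P whose slices have rank at most $\frac23\log n+O(1)$ but need $\frac23\log n+\Omega(\log n/\log\log n)$ quantifiers.

Theorem A is proved as Theorem 6. Theorem B follows from Theorems 15 and 18, and Theorem C from Theorems 18 and 20. To our knowledge, no lower bound above the rank ceiling was known for any function with polynomial-size circuits, or for any language in the polynomial hierarchy. Counting sentences does not give one, since $\log n$ quantifiers already allow more than $2^{n^k}$ sentences.

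These lower bounds fall short of Immerman's goal of $\omega(\log n)$. For languages in P, we pass the ceiling only under a circuit hypothesis. Proposition 19 shows that removing the hypothesis for languages like ours would give new formula lower bounds.

**Self-Comparison.** The direct way to express an EF strategy is to write down Duplicator's possible replies in each round. There can be $n$ of them, so every round pays for a choice among $n$ cases. We instead let the sentence play the EF game *inside the structure it describes*. This orders the types of tuples at a constant cost per round. A difference between two structures is then a single path through this ordering, and parallel play makes the costs of checking the steps of the path overlap.

Parallel play comes from [4]. Definable orderings of types go back to Abiteboul and Vianu [1] and to Dawar, Lindell and Weinstein [7]. The halving formulas follow Stockmeyer and Meyer [20]. Scaling a hard truth table down to the polynomial hierarchy follows Kannan [16].

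**Outline of the Paper.** Section 2 fixes notation. Section 3 turns parallel play into a calculus for formulas. Section 4 treats arbitrary structures. Section 5 shows how to address a position in a linear order with constant overhead. Section 6 proves the bounds for strings, and Section 7 lists open problems. Two supplementary proofs are in the appendices.

## 2 Preliminaries

Fix a finite vocabulary $\tau$ of relation and constant symbols. Logarithms are in base 2. A subscript on $O(\cdot)$ lists the parameters on which the constant depends.

**Separation.** A sentence *separates* $(\mathcal A,\mathcal B)$ if it holds in all members of $\mathcal A$ and in no member of $\mathcal B$. We write $\mathrm{qn}(\mathcal A,\mathcal B)$ for the least number of quantifiers of such a sentence, and $\mathrm{qr}(\mathcal A,\mathcal B)$ for its least rank. The first is the number of rounds Spoiler needs in the MS game [13, 9]. Passing to prenex form does not change the number of quantifiers.

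**Strings.** As in [4], an $n$-bit string has universe $[n]=\{1,\dots,n\}$, the order $<$, constants $\min$ and $\max$, and a predicate $S$ marking the 1s. For a Boolean function $f$, put $\mathrm{qn}(f)=\mathrm{qn}(f^{-1}(1),f^{-1}(0))$, and define $\mathrm{qr}(f)$ likewise. The $n$-bit *slice* of a language is its characteristic function on $\{0,1\}^n$.

**Circuits.** Circuits have AND and OR gates of unbounded fan-in over literals. Their size is the number of wires.

**Known Results.** We use the following facts.

- **(F1)** [4, Alternation Theorem, One vs. All] For every $\ell\ge1$ there is a prenex sentence over $(<;\min,\max)$, with a strictly alternating prefix of length at most $\log\ell+4$, that separates the linear order with $\ell+1$ elements from all other finite linear orders with at least two elements.
- **(F2)** [18, Chapter 3] The words $0^a$ and $0^b$ agree on sentences of rank $r$ when $a,b\ge2^r$. Replacing a factor that contains no constant or assigned variable by a factor agreeing with it in rank $r$ preserves all formulas of rank $r$.
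- **(F3)** [11] There is an absolute $\gamma>0$ such that circuits of depth $d\ge2$ for the parity of $K\geq 2$ bits have size at least $2^{\gamma K^{1/(d-1)}}$.
- **(F4)** [17], building on [5]. Some language in $\mathrm S_2\mathrm E$, symmetric alternating time $2^{O(m)}$, has no fan-in-two circuits with $2^m/m$ gates for any sufficiently large input length $m$.

## 3 Parallel Play

In this section structures have at least two elements, and a term $o$ is available. On strings $o$ is $\min$. Otherwise it is a spare free variable whose value is irrelevant. Let $E_q$ and $A_q$ be the strictly alternating prefixes of length $q$ that begin with $\exists$ and $\forall$, respectively.

**Definition 1.** A formula *fits* a prefix $P$ if it is equivalent to a prenex formula with prefix $P$. It has *cost* at most $q$ if it fits $E_q$.

By inserting dummy quantifiers, a formula that fits $P$ fits every prefix containing $P$ as a subsequence. In particular, a formula of cost at most $q-1$ fits both $E_q$ and $A_q$. For strings, equivalence always means equivalence on $n$-bit strings for the $n$ under discussion.

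The next lemma is a syntactic form of the Parallel Play Lemma of [4]. Its point is that a Boolean combination costs little more than its most expensive part.

**Lemma 2 (Parallel Play).**

(a) *If $\varphi_1,\dots,\varphi_m$ fit $P$, and $\theta_1,\dots,\theta_m$ are mutually exclusive quantifier-free formulas, then $\bigvee_j(\theta_j\wedge\varphi_j)$ fits $P$.*

(b) *If $\varphi$ and $\psi$ have cost at most $q$, then $\neg\varphi$ has cost at most $q+1$. Each of $\exists x\,\varphi$, $\forall x\,\varphi$, $\varphi\wedge\psi$ and $\varphi\vee\psi$ has cost at most $q+2$.*

(c) *Let $\varphi_1,\dots,\varphi_m$ have cost at most $q$, and let $o_1,\dots,o_\rho$ be variables, with $\rho\ge2$. There are formulas of cost at most $q+2\lceil\log_\rho m\rceil$ that agree with $\bigwedge_j\varphi_j$ and $\bigvee_j\varphi_j$ whenever $o_1,\dots,o_\rho$ are distinct.*

*Proof.* (a) Write each $\varphi_j$ as $P\bar v\,\psi_j$, using the same fresh variables $\bar v$, and take $P\bar v\bigvee_j(\theta_j\wedge\psi_j)$. Under any assignment, at most one $\theta_j$ holds, and the new formula reduces to that $\varphi_j$. If none holds, both formulas are false.

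(b) The claims about negation and quantifiers are immediate. For conjunction, apply (a) inside
$$\forall s\,\big[(s=o\wedge\varphi)\vee(s\ne o\wedge\psi)\big].$$
For disjunction, replace $\forall s$ by $\exists s$.

(c) Let $t=\lceil\log_\rho m\rceil$, and give each $j$ its own code in $[\rho]^t$. Let $\theta_j(s_1,\dots,s_t)$ say that, for each $i$, the least $p$ with $s_i=o_p$ exists and is the $i$-th letter of the code of $j$. These formulas are mutually exclusive, and each is satisfiable when the $o_p$ are distinct. For the disjunction, take $\exists\bar s\bigvee_j(\theta_j\wedge\varphi_j)$. For the conjunction, quantify $\bar s$ universally and add the disjunct $\bigwedge_j\neg\theta_j$. Now apply (a) and (b). ∎

## 4 Arbitrary Structures

Fix a rank $r$. We define the *type* $\mathrm{tp}(\bar a)$ of a $j$-tuple in a structure, for $0\le j\le r$, by downward induction. If $j=r$, it is the atomic type of $\bar a$. If $j<r$, then
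$$\mathrm{tp}(\bar a)=\{\mathrm{tp}(\bar au): u\text{ is an element}\}.$$
Two structures agree on all sentences of rank $r$ exactly when their empty tuples have the same type [18].

### 4.1 Comparing Types

We linearly order the types of $j$-tuples, independently of any structure. For $j=r$, enumerate the atomic formulas and compare their truth values lexicographically. For $j<r$, put $s\prec t$ if $s\ne t$ and the largest member of the symmetric difference $s\triangle t$ belongs to $t$. This is the comparison of two binary numbers, so it is a linear order.

**Lemma 3 (Self-Comparison).** *Let $\bowtie$ be one of $\preceq,\succeq,\prec,\succ$. For $j$-tuples in the same structure, the relation $\mathrm{tp}(\bar x)\bowtie\mathrm{tp}(\bar y)$ is expressed by a formula of cost $O(r-j)$.*

*Proof.* For $j=r$ the relation is quantifier-free.

For $j<r$, observe that $s\preceq t$ exactly when every member of $s$ either belongs to $t$ or lies below some member of $t\setminus s$. Indeed, if $s\prec t$, the largest member of $s\triangle t$ lies in $t\setminus s$ and is above all of $s\setminus t$. If $t\prec s$, that largest member violates the condition.

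Abbreviate $\mathrm{tp}(\bar xu)\bowtie\mathrm{tp}(\bar yv)$ by $u\bowtie v$. Then $\mathrm{tp}(\bar x)\preceq\mathrm{tp}(\bar y)$ is equivalent to
$$\forall u\,\exists v\,\Big[(u\preceq v\wedge u\succeq v)\ \vee\ \big(u\prec v\wedge\forall u'\,(u'\prec v\vee u'\succ v)\big)\Big].\tag{1}$$
The other three relations are obtained by exchanging the two tuples and by negating. The four relations are closed under both operations. So each relation on $j$-tuples is built from the four relations on $(j+1)$-tuples with a bounded number of quantifiers, conjunctions and disjunctions. By Lemma 2(b), the cost grows by a constant. ∎

For a $j$-tuple $\bar a$ with $j<r$, let $\mathrm{idx}(\bar a,u)$ be the number of members of $\mathrm{tp}(\bar a)$ strictly below $\mathrm{tp}(\bar au)$.

**Lemma 4 (Indexing).** *For $0\le i\le n$, the statement $\mathrm{idx}(\bar x,x)=i$ has cost $O(r+\log n)$.*

*Proof.* Let $D_1(u,v)$ express $\mathrm{tp}(\bar xu)\prec\mathrm{tp}(\bar xv)$. For $i\ge2$, put
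$$D_i(u,v)=\exists w\,\big(D_{\lfloor i/2\rfloor}(u,w)\wedge D_{\lceil i/2\rceil}(w,v)\big).$$
This says that a chain of $i$ strict increases leads from $u$ to $v$. By Lemmas 2(b) and 3, it has cost $O(r)+4\lceil\log i\rceil$. For $i\geq 1$, we have $\mathrm{idx}(\bar x,x)\ge i$ exactly when $\exists u\,D_i(u,x)$. Equality is a Boolean combination of at most two such statements. ∎

### 4.2 Following a Single Path

Two different types can now be told apart by descending through one index at each level.

**Lemma 5 (One vs. One).** *Let $s\ne t$ be types of $j$-tuples, each realized in a structure with at most $n$ elements. There is a formula $\delta_{s,t}(\bar x)$ of cost $O(r+\log n)$ that holds for all tuples of type $s$ and fails for all tuples of type $t$.*

*Proof.* Let $q$ bound the costs in Lemma 4. We obtain cost at most $q+3+4(r-j)$ by downward induction on $j$.

If $j=r$, an atomic formula or its negation suffices. Otherwise $s$ and $t$ are sets with at most $n$ members.

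Suppose first that their sizes differ, and let $i$ be the smaller size. Then $\exists x\,(\mathrm{idx}(\bar x,x)=i)$ holds for tuples whose type is the larger set, and fails for tuples whose type is the smaller. Take this formula or its negation.

Suppose now that their sizes agree. List both sets in increasing order, starting at index 0. At some index $i$, the lists have different entries $s'$ and $t'$. Put
$$\delta_{s,t}(\bar x)=\exists x\,\big(\mathrm{idx}(\bar x,x)=i\ \wedge\ \delta_{s',t'}(\bar x,x)\big).$$
If $\bar x$ has type $s$, there is an $x$ of index $i$, and $\bar xx$ then has type $s'$. So the formula holds. If $\bar x$ has type $t$, every $x$ of index $i$ gives type $t'$, so the formula fails. By Lemma 2(b), its cost exceeds the larger cost of the two conjuncts by at most 4. ∎

**Theorem 6 (Many vs. Many).** *Let $\mathcal A\cup\mathcal B$ consist of at most $M\ge4$ structures with at most $n$ elements each. If $\mathrm{qr}(\mathcal A,\mathcal B)=r$, then*
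$$\mathrm{qn}(\mathcal A,\mathcal B)=O\Big(r+\log n+\frac{\log M}{\log\log M}\Big).$$

*Proof.* Put $\rho=\lceil\sqrt{\log M}\,\rceil+1$. Call a structure *small* if it has fewer than $\rho$ elements, and *large* otherwise.

The small members of $\mathcal A$ are defined up to isomorphism by a sentence $\sigma$ with $\rho$ quantifiers. It says that there are $\rho-1$ elements, possibly repeated, that exhaust the universe and have one of the appropriate atomic types.

For large $\mathbf A\in\mathcal A$ and $\mathbf B\in\mathcal B$, the empty tuples have different types. Lemma 5 gives a formula $\delta_{\mathbf A,\mathbf B}$ that is true in $\mathbf A$ and false in $\mathbf B$. Apply Lemma 2(c) twice, with $o=o_1$. We obtain a formula $\Phi(o_1,\dots,o_\rho)$ of cost $O(r+\log n+\log_\rho M)$ that agrees with
$$\bigvee_{\mathbf A}\ \bigwedge_{\mathbf B}\ \delta_{\mathbf A,\mathbf B}$$
whenever the $o_i$ are distinct. The sentence
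$$\sigma\ \vee\ \exists o_1\cdots\exists o_\rho\,\big(o_1,\dots,o_\rho\text{ are distinct}\ \wedge\ \Phi\big)$$
separates $(\mathcal A,\mathcal B)$. Both $\rho$ and $\log_\rho M$ are $O(\log M/\log\log M)$. ∎

The same construction gives short sentences. The proof is in Appendix A.

**Proposition 7 (Sentence Length).** *Let $a\ge2$ bound the arities in $\tau$. Two structures with at most $n\geq2$ elements that are distinguished in rank $r\ge1$ are distinguished by a sentence of $O_\tau(r^{a+1}\log n)$ symbols, counting each variable as one symbol.*

### 4.3 Boundedly Many Variables

With boundedly many variables, a structure realizes only polynomially many types. We can then check all of them, and $\mathcal B$ need not be listed.

**Theorem 8 (Many vs. All).** *Let $\mathcal A$ consist of at most $M\ge4$ structures with at most $n$ elements each. Suppose they all satisfy a sentence $\varphi$ with $c$ variables and rank $r$. Then they all satisfy a sentence that implies $\varphi$ and has $O_{c,\tau}(r+\log n+\log M/\log\log M)$ quantifiers.*

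*Proof.* Define the *$j$-type* of a $c$-tuple as follows. The 0-type is the atomic type. The $(j+1)$-type of $\bar a$ consists of its atomic type and sets $S_1,\dots,S_c$. Here $S_p$ is the set of $j$-types of the tuples $\bar a[p\leftarrow u]$ obtained by changing coordinate $p$. Structures realizing the same $r$-types agree on $\varphi$.

Order $j$-types lexicographically by these components, comparing sets as in Section 4.1. Formula (1) applies to each $S_p$, so comparison has cost $O_c(j)$.

Let $I_{j,i}(\bar x)$ say that exactly $i$ realized $j$-types lie below that of $\bar x$. Apply the proof of Lemma 4 to $c$-tuples. For $j\le r$ and $i\le n^c$, it shows that $I_{j,i}$ has cost $O_c(r+\log n)$.

For $\mathbf A\in\mathcal A$, consider the following sentences, for $j\le r$ and $i,i'\le n^c$:

1. $\exists\bar x\,I_{j,i}(\bar x)$;
2. $\exists\bar x\,(I_{j,i}(\bar x)\wedge\alpha(\bar x))$, for each atomic formula $\alpha$;
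3. $\exists\bar x\,\exists u\,(I_{j,i}(\bar x)\wedge I_{j-1,i'}(\bar x[p\leftarrow u]))$, for $j\ge1$ and $p\le c$.

Negate those that fail in $\mathbf A$, and let $\psi_{\mathbf A}$ be the conjunction of the resulting $O_{c,\tau}((r+1)n^{2c})$ sentences. Arranging it as a balanced binary tree gives cost $O_{c,\tau}(r+\log n)$.

Suppose $\mathbf X\models\psi_{\mathbf A}$. By item 1, $\mathbf X$ and $\mathbf A$ realize equally many $j$-types for each $j\le r$. By items 2 and 3 and induction on $j$, their $i$-th $j$-types are equal for every $i$. Hence $\mathbf X\models\varphi$.

Finish as in Theorem 6, using $\bigvee_{\mathbf A}\psi_{\mathbf A}$ over the large members of $\mathcal A$. ∎

Verbitsky [21] proved that every 3-connected planar graph on $n$ vertices is definable with at most 15 variables and rank $O(\log n)$. Theorem 8 turns this into a bound on QN.

**Corollary 9.** *Every 3-connected planar graph on $n$ vertices is definable with $O(\log n)$ quantifiers.*

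## 5 Linear Orders

We now work on $n$-bit strings and put $\lambda=\lceil\log n\rceil$. The results of this section use only the order. Our aim is to check that a position $x$ has an address stored in other variables, at cost $\lambda+O(1)$. Measuring $x$ already uses almost this whole budget.

**Lemma 10 (Distances).** *For $\ell\ge1$, the statement $v-u=\ell$ has cost at most $\log\ell+5$.*

*Proof.* In (F1), replace $\min,\max$ by $u,v$, relativize the quantifiers to $[u,v]$, and require $u<v$. All guards are quantifier-free and can be moved into the matrix. ∎

### 5.1 The Halving Walk

The *halving tree* has root $[1,n]$. A node $J=[a,b]$ with $a<b$ has midpoint $\lceil(a+b)/2\rceil$. Its children are the part $J_0$ before the midpoint and the remaining part $J_1$. If $J$ has depth $j$, put $h(J)=\lambda-j$. Then $|J|\le2^{h(J)}$.

Fix variables $x,p_1,p_2,\dots$. An assignment is *correct* for a node $J$ of depth $j$ if $x\in J$ and $p_1,\dots,p_j$ are the midpoints of the proper ancestors of $J$, in order. These midpoints are distinct. The left endpoint of $J$ is then the value of a fixed term $l_J$, which is either $\min$ or one of the $p_i$.

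Let $R(x,\bar y)$ be any predicate. We say that $R$ is *decided at $J$ with cost $q$* if some formula in $x,\bar y,p_1,\dots,p_j$ has cost at most $q$ and agrees with $R$ on all assignments correct for $J$.

**Lemma 11 (Halving Walk).** *Let $C\ge5$ be an integer, and let $\mathcal J$ be a set of nodes partitioning a node $I$. If $R$ is decided at every $J\in\mathcal J$ with cost $h(J)+C$, then it is decided at $I$ with cost $h(I)+C+3$.*

*Proof.* The two players take turns placing midpoints. A player challenges the previous midpoint by placing the next variable on the left endpoint.

Formally, let $J$ be a node of depth $j$ on a path from $I$ to $\mathcal J$. Let $\theta(x,\bar y,p_1,\dots,p_j)$ have cost at most $h(J)+C$. We construct formulas $F^\forall_{J,\theta}$ and $F^\exists_{J,\theta}$ with three properties:

- They fit $A_{h(J)+C+3}$ and $E_{h(J)+C+3}$, respectively.
- If $\theta$ is false, then $F^\forall_{J,\theta}$ is false and $F^\exists_{J,\theta}$ is true.
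- If $\theta$ is true and the assignment is correct for $J$, both agree with $R$.

For $J\in\mathcal J$, let $\Psi$ be the given formula. Take $\theta\wedge\Psi$ and $\neg\theta\vee\Psi$. The prefix bounds follow from Lemma 2(b).

For a higher node $J$, write $p=p_{j+1}$. Let $\mu$ say that $p-l_J=\lfloor|J|/2\rfloor$. Under a correct assignment, this says that $p$ is the midpoint. By Lemma 10, $\mu$ has cost at most $h(J)-1+5$, so we may use it at the children. Define
$$F^\forall_{J,\theta}=\forall p\,\big[(p=l_J\wedge\theta)\vee(p\ne l_J\wedge x<p\wedge F^\exists_{J_0,\mu})\vee(p\ne l_J\wedge x\ge p\wedge F^\exists_{J_1,\mu})\big].$$
By Lemma 2(a), the bracket fits $E_{h(J)+C+2}$. This gives the required prefix.

If $\theta$ is false, the choice $p=l_J$ falsifies the formula. Suppose instead that $\theta$ is true and the assignment is correct for $J$. Every choice of $p$ other than the midpoint satisfies the bracket, either through $\theta$ or because $\mu$ is false. The midpoint differs from $l_J$. It makes $\mu$ true and the assignment correct for the child containing $x$, so the bracket then agrees with $R$.

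Define $F^\exists_{J,\theta}$ dually, using $\exists p$, $\neg\theta$ and the formulas $F^\forall$ at the children. The verification is symmetric. Finally, take $F^\exists_{I,\mathrm{true}}$. ∎

### 5.2 Addresses and Tables

The midpoints placed during the walk are distinct, so they can also serve as the elements $o_i$ in Lemma 2(c). This lets us choose among $\lambda$ cases at constant cost.

**Lemma 12 (Addressing).** *Let $n$ be sufficiently large, and let $\chi_1(\bar y),\dots,\chi_\lambda(\bar y)$ have cost at most $\lambda/2$. The statement that the binary digits of $x-1$ are the truth values of $\chi_1,\dots,\chi_\lambda$ has cost $\lambda+O(1)$.*

*Proof.* Put $j=\lfloor\lambda/2\rfloor$. For large $n$, the nodes of depth $j$ partition $[1,n]$, and $j^2\ge\lambda$. Fix such a node $J$.

The $i$-th digit of $x-1$ is constant on singletons. By Lemma 11, it is decided at $J$ by a formula $\beta_i$ of cost $h(J)+8$. Since $h(J)\ge\lambda/2$, each equivalence $\chi_i\leftrightarrow\beta_i$ has cost $h(J)+O(1)$.

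Apply Lemma 2(c) to these $\lambda$ equivalences, using $p_1,\dots,p_j$. Their conjunction costs at most 4 more. So the required statement is decided at every node $J$ of depth $j$ with cost $h(J)+O(1)$. Apply Lemma 11 at the root. ∎

The *value* of a variable $y$ is its distance $y-1$ from $\min$. Arbitrary tables of small values are cheap.

**Lemma 13 (Tables).** *Fix $c$. For $2\le B\le n$ and $T\subseteq\{0,\dots,B-1\}^c$, the statement that the values of $y_1,\dots,y_c$ form a member of $T$ has cost at most $\log B+O_c(\log n/\log\log n)$.*

*Proof.* By Lemmas 2(b) and 10, specifying one tuple of values costs at most $\log B+5+2c$. Existentially quantify $\rho=\lceil\sqrt{\log n}\,\rceil$ distinct positions. Then apply Lemma 2(c) to the disjunction of at most $n^c$ tuples. This adds $O(\rho+\log_\rho n^c)$ to the cost. ∎

## 6 Strings

### 6.1 Upper Bounds

Put $B_0=\lceil n^{1/4}\rceil$, and call a tuple *short* if all its values are below $B_0$. We first show how to read an input bit whose address is computed from a short tuple.

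**Lemma 14 (Lookup).** *Fix $c$, and let $n$ be sufficiently large in terms of $c$. Let $\mathrm{ad}$ be any map from short $c$-tuples to $[n]$. There is a formula $\mathrm{In}(\bar y)$ of cost $\lambda+O(1)$, with an absolute constant, that agrees with $S(\mathrm{ad}(\bar y))$ on short tuples.*

*Proof.* Let $\chi_i$ say that $\bar y$ is short and the $i$-th digit of $\mathrm{ad}(\bar y)-1$ is 1. By Lemma 13, it has cost $\lambda/4+o(\lambda)\le\lambda/2$. Say that some $x$ satisfies $S(x)$ and the formula of Lemma 12. ∎

**Theorem 15 (Sparse Functions, Upper Bound).** *Fix an integer $k\ge1$. For sufficiently large $n$, every $f$ with $|f^{-1}(1)|\le n^k$ satisfies $\mathrm{qn}(f)\le\log n+k+O(1)$, with an absolute constant.*

*Proof.* Put $B=\lceil n^{k/(k+1)}\rceil$. Since $B^{k+1}\ge n^k$, we can give each accepted string its own name, a $(k+1)$-tuple $\bar y$ of values below $B$. Fix a map $\mathrm{ad}$ from short 4-tuples $\bar u$ onto $[n]$.

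Let $T(\bar y,\bar u)$ say that $\bar y$ is a name, $\bar u$ is short, and the named string has a 1 at position $\mathrm{ad}(\bar u)$. The sentence
$$\exists\bar y\,\Big[\bar y\text{ is a name}\ \wedge\ \forall\bar u\,\big(\bar u\text{ is short}\to(T(\bar y,\bar u)\leftrightarrow\mathrm{In}(\bar u))\big)\Big]$$
defines $f$.

By Lemma 13, the three table predicates have cost at most $\frac{k}{k+1}\log n+o(\log n)$, which is at most $\lambda$ for large $n$. By Lemmas 2(b) and 14, the bracket has cost $\lambda+O(1)$. The leading block adds $k+1$ quantifiers. ∎

The same tools handle circuits of constant depth. We will use this to explain the limits of our lower bounds.

**Proposition 16.** *Fix integers $k,d\ge1$. For sufficiently large $n$, a function with a circuit of depth $d$ and size $n^k$ satisfies $\mathrm{qn}(f)\le\log n+O(kd)$.*

*Proof.* Name the gates and literals by short tuples of length $4(k+1)$. By Lemma 13, the predicates describing the wires, the kinds of nodes and the output have cost at most $\lambda$. By Lemma 14, the statement $G_0(\bar y)$ that $\bar y$ names a true literal has cost $\lambda+O(1)$.

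Let $G_{i+1}(\bar y)$ say that one of the following holds:

- $G_0(\bar y)$;
- $\bar y$ is an OR gate and some input to it satisfies $G_i$;
- $\bar y$ is an AND gate and all inputs to it satisfy $G_i$.

Then $G_i$ is correct on nodes of depth at most $i$, and each step adds $O(k)$ to the cost. Assert $G_d$ at the output. ∎

### 6.2 Lower Bounds

We hide information in the lengths of long runs of zeros. Fix positive integers $\ell,b,K$. For $0\le z<2^b$, define the *block*
$$\beta(z)=0^{\ell+z}\,1\,0^{\ell+2^b-1-z}.$$
Its length does not depend on $z$. Fix words $u_0,\dots,u_K$, with $u_0$ and $u_K$ nonempty, and put
$$w(z_1,\dots,z_K)=u_0\,\beta(z_1)\,u_1\cdots\beta(z_K)\,u_K.$$
All these strings have the same length $n$. We identify $\bar z$ with its $Kb$ binary digits.

**Lemma 17 (Lifting).** *Let $t\ge1$, and let $\varphi$ have at most $\lfloor\log\ell\rfloor+t$ quantifiers. The function $g(\bar z)$ that records whether $w(\bar z)\models\varphi$ has a circuit of depth $t+2$ and size at most $(tb+3)(n2^b)^t$.*

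*Proof.* Put $r=\lfloor\log\ell\rfloor$. Write $\varphi=Q_1x_1\cdots Q_tx_t\,\psi(\bar x)$, where $\psi$ has rank at most $r$. Add dummy quantifiers if necessary.

Fix $\bar x\in[n]^t$. By (F2), any two blocks agree in rank $r$. So changing a block that contains none of the positions $\bar x$ preserves the truth of $\psi(\bar x)$. Since blocks have fixed positions and lengths, $\psi(\bar x)$ is a function of at most $t$ of the numbers $z_i$. It therefore has a DNF with at most $2^{bt}$ terms, each of width at most $tb$.

Replace each of the first $t$ quantifiers by a layer of gates of fan-in $n$, and put these DNFs at the $n^t$ leaves. ∎

Fix $k\ge3$. For large $n$, choose
$$K=k^2,\qquad b=\lfloor(\log n)/k\rfloor,\qquad \ell=\lfloor n/(4K)\rfloor.$$
Let $u_0=0$, let $u_1,\dots,u_{K-1}$ be empty, and let $u_K$ consist of enough zeros to make the length $n$. For a language $H$, let $\mathcal L_k(H)$ consist of these strings $w(\bar z)$ with $\bar z\in H$.

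Put $m=Kb$. Then $2^m\le n^k$ and $2^m=\Omega_k(n^k)$. In particular, the $n$-bit slice accepts at most $n^k$ strings. Each of them contains exactly $K$ ones.

**Theorem 18 (Above the Rank Ceiling).**

(a) *For every $k\ge3$, there is a language in $\mathrm S_2^{\mathrm P}\subseteq\Sigma_2^{\mathrm P}\cap\Pi_2^{\mathrm P}$ whose $n$-bit slice, for all large $n$, accepts at most $n^k$ strings and needs at least $\log n+k-2\log k-4$ quantifiers.*

(b) *Suppose there are $H\in\mathrm E$ and $\varepsilon>0$ such that, for every fixed depth, $H$ needs circuits of size $2^{\varepsilon m}$ at all large lengths $m$. Then for every $C$, some language in P needs at least $\log n+C$ quantifiers for all large $n$.*

*Proof.* Suppose the $n$-bit slice of $\mathcal L_k(H)$ is definable with $\lfloor\log\ell\rfloor+t$ quantifiers, where $1\le t\le k$. We have $2^{bt}\le n$. So Lemma 17 gives the $m$-bit slice of $H$ a circuit of depth $t+2$ and size
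$$O_k(n^{t+1}\log n).\tag{2}$$
Note also that $\lfloor\log\ell\rfloor>\log n-2\log k-3$.

(a) Take $H$ from (F4), and take $t=k-2$. Then (2) is $o(2^m/m)$, also after conversion to fan-in two. This is impossible for large $n$. So at least $\lfloor\log\ell\rfloor+k-1$ quantifiers are needed.

The strings $w(\bar z)$ can be recognized and decoded in polynomial time, and $2^{O(m)}=n^{O(k)}$. Hence $\mathcal L_k(H)\in\mathrm S_2^{\mathrm P}$.

(b) We may assume $\varepsilon\le1$. For large $k$, take $t=\lfloor\varepsilon k\rfloor-2$. Then (2) is $o(2^{\varepsilon m})$, which is again impossible. Thus $\mathcal L_k(H)\in\mathrm P$ needs $\log n+\varepsilon k-2\log k-O(1)$ quantifiers. Choose $k$ large enough in terms of $C$. ∎

The lower bound in Theorem B does not need (F4), since Shannon's counting argument supplies a suitable $H$. The hypothesis in (b) follows from the Impagliazzo–Wigderson hypothesis [15]. The following partial converse is proved in Appendix B.

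**Proposition 19.** *Suppose that for every $C$, some language in P whose strings contain boundedly many 1s needs more than $\log n+C$ quantifiers for infinitely many $n$. Then E does not have polynomial-size Boolean formulas.*

Below the ceiling, lifting gives an unconditional and growing gap for a language in P.

**Theorem 20 (An Explicit Gap).** *There is a language in P whose slices $f_n$ satisfy*
$$\mathrm{qr}(f_n)\le\tfrac23\log n+O(1),\qquad \mathrm{qn}(f_n)\ge\tfrac23\log n+\Omega\Big(\frac{\log n}{\log\log n}\Big).$$

*Proof.* For large $n$, take $b=1$, $\ell=\lfloor n^{2/3}\rfloor$ and $K=\lfloor n^{1/3}/4\rfloor$. Let $u_i=1^{i+2}$ for $i<K$. Let $u_K$ be $1^{K+2}$ followed by enough zeros to make the length $n$. Accept exactly the strings $w(\bar z)$ for which $\bar z$ has odd parity.

Among $n$-bit strings, $w(\bar z)$ is characterized by three conditions:

- It begins with $110$.
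- For $1\le i\le K$, every maximal run $1^{i+1}$ is followed by $\beta(z_i)\,1^{i+2}\,0$.
- No 1 occurs after a maximal run $1^{K+2}$.

By Lemma 10, testing the letter at distance at most $O(\ell)$ from a given position has rank $\log\ell+O(1)$. So each condition has that rank, and so does the disjunction over the accepted $\bar z$.

Now suppose $\lfloor\log\ell\rfloor+t$ quantifiers suffice, with $1\le t\le\log n$. By Lemma 17, the parity of $K$ bits has a circuit of depth $t+2$ and size $2^{O(\log^2n)}$. By (F3), $K^{1/(t+1)}=O(\log^2n)$. Hence $t=\Omega(\log n/\log\log n)$. ∎

## 7 Conclusions & Open Problems

On polynomially many structures, Duplicator's ability to copy is worth at most a constant factor and a logarithmic additive term. Larger gaps between QN and QR therefore require superpolynomially many structures. On strings, polynomially many structures are already enough to pass the rank ceiling, and $n^k$ accepted strings can pass it by about $k$.

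The following questions remain.

1. What is the best coefficient of $r$ in Theorem A? Can the term $\log n$ be replaced by $\log n/\log\log n$?

2. Does Theorem 8 hold without a bound on the number of variables? In particular, is every $n$-vertex graph that is definable in rank $r$ also definable with $O(r+\log n)$ quantifiers?

3. Is there, for every $C$, a language in NP that needs $\log n+C$ quantifiers? Is there a single language in PSPACE that needs $\log n+\omega(1)$?

## References

1. S. Abiteboul and V. Vianu. Computing with first-order logic. *J. Comput. Syst. Sci.* 50(2), 1995.
2. M. Adler and N. Immerman. An $n!$ lower bound on formula size. *ACM Trans. Comput. Log.* 4(3), 2003.
3. M. Ajtai and M. Ben-Or. A theorem on probabilistic constant depth computations. STOC 1984.
4. M. Carmosino, R. Fagin, N. Immerman, P. Kolaitis, J. Lenchner and R. Sengupta. On the number of quantifiers needed to define Boolean functions. MFCS 2024. arXiv:2407.00688.
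5. L. Chen, S. Hirahara and H. Ren. Symmetric exponential time requires near-maximum circuit size. STOC 2024.
6. A. Dawar, M. Grohe, S. Kreutzer and N. Schweikardt. Model theory makes formulas large. ICALP 2007.
7. A. Dawar, S. Lindell and S. Weinstein. Infinitary logic and inductive definability over finite structures. *Inf. Comput.* 119(2), 1995.
8. R. Fagin, N. Immerman, P. Kolaitis, J. Lenchner and R. Sengupta. Who wins the multi-structural game? arXiv:2507.18718, 2025.
9. R. Fagin, J. Lenchner, K. W. Regan and N. Vyas. Multi-structural games and number of quantifiers. LICS 2021.
10. R. Fagin, J. Lenchner, N. Vyas and R. Williams. On the number of quantifiers as a complexity measure. MFCS 2022. arXiv:2207.00104.
11. J. Håstad. Almost optimal lower bounds for small depth circuits. STOC 1986.
12. L. Hella and J. Väänänen. The size of a formula as a measure of complexity. arXiv:1208.4803, 2012.
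13. N. Immerman. Number of quantifiers is better than number of tape cells. *J. Comput. Syst. Sci.* 22(3), 1981.
14. N. Immerman. *Descriptive Complexity*. Springer, 1999.
15. R. Impagliazzo and A. Wigderson. P = BPP if E requires exponential circuits: derandomizing the XOR lemma. STOC 1997.
16. R. Kannan. Circuit-size lower bounds and non-reducibility to sparse sets. *Inf. Control* 55, 1982.
17. Z. Li. Symmetric exponential time requires near-maximum circuit size: simplified, truly uniform. STOC 2024.
18. L. Libkin. *Elements of Finite Model Theory*. Springer, 2004.
19. E. Pezzoli. Computational complexity of Ehrenfeucht–Fraïssé games on finite structures. CSL 1998.
20. L. Stockmeyer and A. Meyer. Word problems requiring exponential time. STOC 1973.
21. O. Verbitsky. Planar graphs: logical complexity and parallel isomorphism tests. STACS 2007.
22. H. Vinall-Smeeth. From quantifier depth to quantifier number: separating structures with $k$ variables. LICS 2024. arXiv:2311.15885.

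## Appendix A: Technical Content from Section 4

*Proof of Proposition 7.* If one structure has a single element, a sentence of constant length suffices. Otherwise we use the formula of Lemma 5, with $o$ existentially quantified. It contains at most $r$ index formulas. So it suffices to write each index formula with $O_\tau(r^a\log n)$ symbols. We use the standard device of merging several occurrences of a subformula into one [14].

Combine the four comparisons into one formula $C_j(\bar x,\bar y,e,e')$. The truth values of $e=o$ and $e'=o$ select the relation. The formula $C_r$ compares $O_\tau(r^a)$ truth values lexicographically, and has length $O_\tau(r^a)$.

For $j<r$, write $P(u,v,e,e')$ for $C_{j+1}(\bar xu,\bar yv,e,e')$. Formula (1) and its three variants express $C_j$ by one fixed prenex formula. Its matrix $\psi$ is a positive Boolean combination of equalities, inequalities and boundedly many occurrences $P(\bar t_1),\dots,P(\bar t_m)$.

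Let $\psi'$ be obtained by replacing $P(\bar t_i)$ with $b_i=o$. By positivity, $\psi$ is equivalent to
$$\exists\bar b\,\Big[\psi'\wedge\forall\bar t\,\Big(\bigvee_i(b_i=o\wedge\bar t=\bar t_i)\to P(\bar t)\Big)\Big].$$
Here $P$ occurs once. Each level therefore adds a constant number of symbols, and every $C_j$ has length $O_\tau(r^a)$.

For the chains in Lemma 4, use
$$D_{2i}(u,v)=\exists w\,\forall u'\,\forall v'\,\Big[\big((u',v')=(u,w)\vee(u',v')=(w,v)\big)\to D_i(u',v')\Big]$$
and $D_{2i+1}(u,v)=\exists w\,(D_1(u,w)\wedge D_{2i}(w,v))$. For $i\le n+1$, the resulting formula contains $O(\log n)$ comparisons and $O(\log n)$ other symbols. ∎

## Appendix B: Technical Content from Section 6

*Proof of Proposition 19.* Suppose E has polynomial-size formulas. The language of triples $(T,y,1^s)$ such that machine $T$ accepts $y$ within $2^s$ steps is in E. So there is a constant $c_0$ such that it has formulas of size $O(m^{c_0})$ on inputs of length $m$.

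Let $\mathcal L\in\mathrm P$ have at most $K$ ones in each of its strings. An $n$-bit string with at most $K$ ones is described by $n$ and the list of their positions, using $O_K(\log n)$ bits. Membership in $\mathcal L$ can be decided from this description in $2^{O_{\mathcal L}(\log n)}$ steps. For large $n$, it is therefore computed from the description by a formula of size at most $(\log n)^{c_0+1}$.

Balance this formula to depth $O_{c_0}(\log\log n)$, and cut it into layers of depth $\lfloor\log\log n\rfloor$. Each piece has at most $\log n$ inputs, so it and its negation have DNFs with at most $n$ terms. We obtain a circuit of size $n^2$ and depth $O_{c_0}(1)$.

Counting up to $\log n$ is in $\mathrm{AC}^0$ [3]. Once $\log n>K$, we can therefore test for at most $K$ ones and compute their positions by circuits whose depth and size exponent are absolute constants.

Thus, for large $n$, the slice of $\mathcal L$ has a circuit whose depth and size exponent depend only on $c_0$. By Proposition 16, it is definable with $\log n+C_0$ quantifiers, where $C_0$ does not depend on $\mathcal L$. This contradicts the hypothesis for $C=C_0$. ∎
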